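\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs,enumerate}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\title[Discrete spectrum of magnetic leaky wires]{Discrete spectrum of leaky wires\\ in a homogeneous magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\begin{abstract}
An attractive $\delta$-interaction on a bent line has a bound state, and it was not known whether this state survives a strong homogeneous magnetic field. We prove that it does, for every coupling constant. For broken lines, for convex bends of at most a right angle and for slightly bent wires, it survives every field. For smooth wires, the strong field limit is governed by the effective potential $-\kappa^2/12$, where $\kappa$ is the curvature.
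\end{abstract}

\maketitle

\section{Introduction}

We study a particle in the plane, subject to a homogeneous magnetic field $B>0$ and attracted, with strength $\alpha>0$, by an unbounded curve $\gamma$. Its Hamiltonian $\mathscr L$ is the self-adjoint operator with quadratic form
\[
Q(\psi)=\int_{\R^2}|(-i\nabla+\mathbf A)\psi|^2\dd\mathbf x-\alpha\int_\R|\psi(\gamma(s))|^2\dd s\,,\qquad\psi\in H^1_{\mathbf A}(\R^2)\,,
\]
where $\mathbf A=\frac B2(-x_2,x_1)$. We write $\lambda_1(B,\alpha)\leq\lambda_2(B,\alpha)\leq\dots$ for its min-max values.

The curves are the following ones. We identify $\R^2$ with the complex plane and assume that $\gamma$ is Lipschitz with $\gamma'=e^{i\theta}$, where the real function $\theta$ is continuous except for finitely many jumps (the corners), each of absolute value less than $\pi$. We take $\theta$ right-continuous. We call $\gamma$ a \emph{wire} if, for some $c_0\in(0,1]$,
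\begin{equation}\label{eq.chord}
|\gamma(s)-\gamma(s')|\geq c_0|s-s'|\qquad\text{for all }s,s'\in\R\,,
\end{equation}
and if
\begin{equation}\label{eq.straight}
\lim_{|s|\to+\infty}\ \sup_{|u|\leq1}|\theta(s+u)-\theta(s)|=0\,.
\end{equation}
No rate is required in \eqref{eq.straight}. The wire is \emph{bent} if $\theta$ is not constant. For a straight wire, the spectrum starts at an explicit threshold $\mu(B,\alpha)<B$, which is decreasing in $\alpha$ (see \eqref{eq.mu}). For any wire, $\mu(B,\alpha)$ is the bottom of the essential spectrum (Lemma~\ref{lem.BS}). Thus the inequality $\lambda_1(B,\alpha)<\mu(B,\alpha)$ gives a bound state.

Such operators are known as leaky wires; see \cite{Exner} and \cite[Chapter 10]{EK}. When $B=0$, Exner and Ichinose \cite{EI} proved, under assumptions of the type \eqref{eq.chord}--\eqref{eq.straight}, that bending always creates a bound state. The influence of external fields is among the open problems collected in \cite[Section 7]{Exner}. A \emph{local} magnetic field can remove the bound state, as shown by Barseghyan and Exner \cite{BE}. For a homogeneous field, the results that we know of concern compact curves \cite{BEHL,EY}. In the related model of a curved strip with Dirichlet walls, survival in a strong homogeneous field was a long-standing question \cite{KK}. Duclos and Exner conjectured that the discrete spectrum disappears, and this was disproved in \cite{BLRR} under a condition on the width and the curvature of the strip. Our first theorem settles the question for leaky wires, with no smallness condition.

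\begin{theorem}[Strong field]\label{thm.strong}
For every bent wire there exists $B_0>0$ such that, for all $B\geq B_0$ and all $\alpha>0$,
\[\lambda_1(B,\alpha)<\mu(B,\alpha)\,.\]
In particular, $\mathscr L$ has an eigenvalue below its essential spectrum.
\end{theorem}

Theorem~\ref{thm.strong} rests on two results in which the field need not be large. The first one is about the broken line
\begin{equation}\label{eq.broken}
\gamma_\delta(s)=s\quad\text{for }s\leq0\,,\qquad\gamma_\delta(s)=se^{i\delta}\quad\text{for }s\geq0\,,\qquad\delta\in(0,\pi)\,.
\end{equation}

\begin{theorem}[Broken line]\label{thm.broken}
There is a universal constant $c_*>0$ such that, for $\gamma=\gamma_\delta$, all $\delta\in(0,\pi)$ and all $B,\alpha>0$,
\[\lambda_1(B,\alpha)\leq\mu\big(B,(1+c_*\sin^4\delta)\alpha\big)<\mu(B,\alpha)\,.\]
\end{theorem}

A corner is therefore worth a fixed relative increase of the coupling constant, whatever the field. The order $\delta^4$ as $\delta\to0$ is that of the non-magnetic binding energy \cite{EKo}.

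The second result is about curved wires.

\begin{theorem}[Curved wire]\label{thm.curved}
For every $c_0\in(0,1]$ there exists $\varepsilon_0>0$ with the following property. Let $B>0$ and let $\gamma$ be a bent wire satisfying \eqref{eq.chord}. Assume that
\begin{enumerate}[\rm(i)]
\item either $\theta$ is monotone and $|\theta(+\infty)-\theta(-\infty)|\leq\frac\pi2$,
\item or $|\theta(s)-\theta(s')|\leq\varepsilon_0$ whenever $|s-s'|\leq B^{-1/2}$.
\end{enumerate}
Then $\lambda_1(B,\alpha)<\mu(B,\alpha)$ for all $\alpha>0$.
\end{theorem}

Condition (i) does not involve $B$. Condition (ii) holds for all $B$, with $c_0=\frac12$, if $\sup\theta-\inf\theta$ is less than a universal constant. We do not know whether one can take $B_0$ arbitrarily small in Theorem~\ref{thm.strong} for every wire: strongly bent wires in a moderate field remain open, apart from broken lines and case (i).

For a smooth wire we also find the asymptotics of the eigenvalues.

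\begin{theorem}[Effective operator]\label{thm.eff}
Let $\gamma$ be a wire without corners whose curvature $\kappa=\theta'$ is bounded and Lipschitz. Let $E_1\leq E_2\leq\dots$ be the min-max values of $-\frac{\mathrm d^2}{\mathrm ds^2}-\frac{\kappa^2}{12}$ on $L^2(\R)$. For fixed $\alpha>0$ and $j\geq1$, as $B\to+\infty$,
\[\lambda_j(B,\alpha)=\mu(B,\alpha)+\frac{\alpha}{\sqrt{\pi B}}\big(E_j+o(1)\big)\,.\]
\end{theorem}

This potential is one third of the familiar potential $-\kappa^2/4$ of the strong coupling limit \cite{Exner,EY}.

\begin{remark}\label{rem.compete}
The proof in \cite{EI} uses that chords are shorter than arcs and that the Green function is positive and decreasing. With a field, the Green function carries the phase of the flux between arc and chord, which works against binding. The two effects have the same order. In the strong field limit, for a state with phase $p\theta$ along the wire, the computation in \eqref{eq.twelfth} gives a net attraction
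\[\Big(\frac1{12}-\big(p-\tfrac12\big)^2\Big)\kappa^2\,.\]
It is negative for $p=0$. The choice of the phase thus decides the sign.
\end{remark}

\subsection*{Organization of the article}
Our strategy comes from the work of Bonnaillie-No\"el, Fournais, Kachmar and Raymond \cite{BFKR} on the Neumann magnetic Laplacian in perturbed half-planes (for sectors, see also \cite{KS}). They carry the threshold state of the straight model to the bent geometry and correct its phase at the bend. They then compute the finite energy due to the bend, and turn its sign into an eigenvalue with the envelope $e^{-k|s|}$ of the weak coupling limit \cite{Simon}. We run this construction on the Birman--Schwinger operator, introduced in Section~\ref{sec.2}, where the energy of the bend can be handled without expanding in the angle. Section~\ref{sec.3} treats corners and proves Theorem~\ref{thm.broken}. In Section~\ref{sec.4}, the phase $\theta/2$ leads to the exact identity \eqref{eq.identity} and to Theorems~\ref{thm.curved} and~\ref{thm.strong}. Theorem~\ref{thm.eff} is proved in Appendix~\ref{sec.app}.

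\section{The straight wire and the threshold $\mu$}\label{sec.2}

Let $\mathscr L_0=(-i\nabla+\mathbf A)^2\geq B$ be the Landau operator, and let
\[p_\tau(r)=(4\pi\tau)^{-1/2}e^{-r^2/(4\tau)}\,.\]
The moments of $p_\tau$ on $\R$ of order $0,2,4,6$ are $1$, $2\tau$, $12\tau^2$, $120\tau^3$. By Mehler's formula (see \cite{AHS}), the kernel of $e^{-t\mathscr L_0}$ is
\begin{equation}\label{eq.Mehler}
\Big(\frac{B}{2\pi\sinh(2Bt)}\Big)^{1/2}p_\tau(|\mathbf x-\mathbf y|)\,e^{i\frac B2\mathbf x\wedge\mathbf y}\,,\qquad\tau=\frac{\tanh(Bt)}{B}\,.
\end{equation}
For $\lambda<B$ we set
\[M(\lambda)=\int_0^{+\infty}\Big(\frac{B}{2\pi\sinh(2Bt)}\Big)^{1/2}e^{\lambda t}\dd t\,.\]
The integrand, divided by $M(\lambda)$, is a probability density in $t$. We denote by $\nu_\lambda$ its image under $t\mapsto\tau$, a probability measure on $(0,1/B)$. Since $M$ is an increasing bijection from $(-\infty,B)$ onto $(0,+\infty)$, we can define $\mu=\mu(B,\alpha)$ by
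\begin{equation}\label{eq.mu}
\alpha M(\mu)=1\,.
\end{equation}

For $s'<s$, the length of the chord and the signed area between arc and chord are
\begin{equation}\label{eq.rS}
r=|\gamma(s)-\gamma(s')|\,,\qquad S=\frac12\iint_{s'<a<b<s}\sin\big(\theta(b)-\theta(a)\big)\dd a\dd b\,.
\end{equation}
We extend $r$ symmetrically and $S$ antisymmetrically in $(s,s')$. Let $K^\tau$ be the self-adjoint operator on $L^2(\R)$ with kernel $p_\tau(r)e^{iBS}$, and let
\[K_\lambda=\int K^\tau\dd\nu_\lambda(\tau)\,.\]
By \eqref{eq.chord} and the Schur test, $\|K^\tau\|\leq c_0^{-1}$. The next lemma is the Birman--Schwinger principle of \cite{BEKS} in our setting.

\begin{lemma}\label{lem.BS}
Let $\gamma$ be a wire and $\lambda<B$. Then $K_\lambda\geq0$, and the spectral projections
\[\mathbf 1_{(-\infty,\lambda)}(\mathscr L)\qquad\text{and}\qquad\mathbf 1_{(1,+\infty)}\big(\alpha M(\lambda)K_\lambda\big)\]
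have the same rank. Moreover, $\inf\sigma_{\rm ess}(\mathscr L)=\mu$, and $\lambda_1(B,\alpha)<\mu$ if and only if $\|K_\mu\|>1$.
\end{lemma}

\begin{proof}
By \eqref{eq.chord}, a disc of radius $\rho$ contains a length at most $2\rho/c_0$ of the wire. Hence arc-length on $\gamma$ is a Kato class measure and is form bounded relative to $-\Delta$ with relative bound zero \cite{BEKS}. By the diamagnetic inequality, the same holds relative to $\mathscr L_0$. So $Q$ is closed, and $Wv=\big((\mathscr L_0-\lambda)^{-1/2}v\big)\circ\gamma$ defines a bounded operator from $L^2(\R^2)$ to $L^2(\R)$. With $v=(\mathscr L_0-\lambda)^{1/2}\psi$, we have
\[Q(\psi)-\lambda\|\psi\|^2=\|v\|^2-\alpha\|Wv\|^2\,.\]
The first rank is therefore that of $\mathbf 1_{(1,+\infty)}(\alpha W^*W)$, hence that of $\mathbf 1_{(1,+\infty)}(\alpha WW^*)$. The kernel of $WW^*$ is the restriction to the wire of the Green function, that is, of the integral of \eqref{eq.Mehler} against $e^{\lambda t}\dd t$. With $\Phi(s)=\frac12\int_0^s\gamma\wedge\gamma'$, we have
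\[\Phi(s)-\Phi(s')+\tfrac12\gamma(s)\wedge\gamma(s')=S\,,\]
so that $e^{iB\Phi}WW^*e^{-iB\Phi}=M(\lambda)K_\lambda$.

For the straight wire, $K_\lambda$ is the Fourier multiplier $\int e^{-\tau\xi^2}\dd\nu_\lambda(\tau)$, with spectrum $[0,1]$. In general, the kernel $p_\tau(r)e^{iBS}-p_\tau(s-s')$ is bounded by $2p_\tau(c_0(s-s'))$. By \eqref{eq.straight}, it tends to $0$ as $|s|\to+\infty$, locally uniformly in $s-s'$. By the Schur test, the corresponding operator is a norm limit of Hilbert--Schmidt operators. It is thus compact, and so is its average in $\tau$. We get $\sigma_{\rm ess}(K_\lambda)=[0,1]$. The ranks are then finite for $\lambda<\mu$ and infinite for $\mu<\lambda<B$. The last assertion is the case $\lambda=\mu$.
\end{proof}

A dilation replaces $(B,\alpha,\lambda,\theta)$ by $(1,B^{-1/2}\alpha,B^{-1}\lambda,\theta(B^{-1/2}\cdot))$. It preserves $c_0$, and it preserves $K_\lambda$ up to unitary equivalence. \emph{All computations below are made after this dilation}, so that $B=1$ and $\tau\in(0,1)$. With $w=1-\lambda>0$, we then have
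\begin{equation}\label{eq.M}
\sqrt\pi\,M(\lambda)=\int_0^{+\infty}\frac{e^{-wt}}{\sqrt{1-e^{-4t}}}\dd t=\frac1w+M_1(w)\,,
\end{equation}
where $M_1\geq0$, and $M_1$, $M_1'$ are bounded on $[0,+\infty)$. Setting $\ell=(1+w)^{-1/2}\leq1$, we have, with universal constants,
\begin{equation}\label{eq.moments}
\int\sqrt\tau\dd\nu_\lambda\geq c\ell\,,\qquad\int\tau\dd\nu_\lambda\leq C\ell^2\,,\qquad\int(1-\tau)\dd\nu_\lambda\leq Cw\,.
\end{equation}
Indeed, $\tanh t$ and $1-e^{-4t}$ are both comparable to $\min(t,1)$. Thus, for $j\in\{0,\frac12,1\}$, the quantity $M(\lambda)\int\tau^j\dd\nu_\lambda$ is comparable to $\int_0^{+\infty}\min(t,1)^{j-1/2}e^{-wt}\dd t$, hence to $w^{-1}(1+w)^{1/2-j}$. This gives the first two bounds. The third one holds because $(1-\tanh t)(1-e^{-4t})^{-1/2}$ is integrable and $\sqrt\pi M(\lambda)\geq1/w$.

Finally, the envelope of our test functions will be
\[g_k(s)=e^{-k|s|}\,,\qquad\|g_k\|^2=k^{-1}\,,\qquad\|g_k'\|^2=k\,.\]

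\section{Corners}\label{sec.3}

In Sections~\ref{sec.31}--\ref{sec.33}, $\gamma$ is the broken line \eqref{eq.broken}, which satisfies \eqref{eq.chord} with $c_0=\cos(\delta/2)$. Here the phase $\Phi$, already included in $K_\lambda$, needs no correction.

\subsection{The kernel across the vertex}\label{sec.31}
When $s$ and $s'$ have the same sign, the kernel of $K^\tau$ is $p_\tau(s-s')$. When $s=x>0$ and $s'=-y<0$, we have $r^2=x^2+y^2+2xy\cos\delta$ and $S=\frac12xy\sin\delta$. Hence
\begin{equation}\label{eq.zeta}
p_\tau(r)e^{iS}=\frac1{\sqrt{4\pi\tau}}\exp\Big(-\frac{x^2+y^2+2\zeta xy}{4\tau}\Big)\,,\qquad\zeta=\cos\delta-i\tau\sin\delta\,.
\end{equation}
The straight wire corresponds to $\zeta=1$. The important point is that $|\zeta|\leq1$, because $\tau<1$.

\subsection{Energy of the corner}
We define
\[J_\tau=2\int_0^{+\infty}\!\!\int_0^{+\infty}\big(p_\tau(r)\cos S-p_\tau(x+y)\big)\dd x\dd y\,.\]

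\begin{lemma}\label{lem.corner}
For all $\tau\in(0,1)$ and $\delta\in(0,\pi)$, we have $J_\tau\geq\frac{4-\pi}{8\sqrt\pi}\sqrt\tau\sin^2(\delta/2)$.
\end{lemma}

\begin{proof}
We integrate \eqref{eq.zeta} in polar coordinates. If $\phi$ is the polar angle and $\varrho=\sin(2\phi)\in[0,1]$, we find
\[J_\tau=2\sqrt{\frac\tau\pi}\int_0^{\pi/2}\Big(\Re\frac1{1+\zeta\varrho}-\frac1{1+\varrho}\Big)\dd\phi\,.\]
The integrand equals
\[\frac{\varrho(1-\varrho)(1-\cos\delta)+\varrho^2(1-|\zeta|^2)}{(1+\varrho)|1+\zeta\varrho|^2}\geq\frac14\,\varrho(1-\varrho)\sin^2(\delta/2)\,,\]
and $\int_0^{\pi/2}\varrho(1-\varrho)\dd\phi=1-\frac\pi4$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.broken}}\label{sec.33}
We have
\[\langle g_k,K^\tau g_k\rangle=\langle g_k,p_\tau*g_k\rangle+2\int_0^{+\infty}\!\!\int_0^{+\infty}\big(p_\tau(r)\cos S-p_\tau(x+y)\big)e^{-k(x+y)}\dd x\dd y\,.\]
Since $e^{-\tau\xi^2}\geq1-\tau\xi^2$, the first term is at least $k^{-1}-\tau k$. The second one differs from $J_\tau$ by at most $4k\int_0^{+\infty}u^2p_\tau(c_0u)\dd u=4k\tau c_0^{-3}$. Lemma~\ref{lem.corner} and \eqref{eq.moments} now give, with universal constants $c,C>0$,
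\[\frac{\langle g_k,K_\lambda g_k\rangle}{\|g_k\|^2}\geq1+c\,k\ell\sin^2(\delta/2)-\frac{C(k\ell)^2}{\cos^3(\delta/2)}\,.\]
We choose $k=k_\delta/\ell$, where $k_\delta=\frac c{2C}\sin^2(\delta/2)\cos^3(\delta/2)$. With $c_*=c^2/(64C)$, we obtain, for all $\lambda<1$,
\begin{equation}\label{eq.gain}
\langle g_k,K_\lambda g_k\rangle\geq(1+c_*\sin^4\delta)\|g_k\|^2\,,\qquad k\geq k_\delta\,.
\end{equation}
By Lemma~\ref{lem.BS}, $\lambda_1<\lambda$ as soon as $(1+c_*\sin^4\delta)\alpha M(\lambda)>1$. In view of \eqref{eq.mu}, this proves Theorem~\ref{thm.broken}.\qed

\subsection{Wires with a corner}
As \eqref{eq.gain} is uniform in $\lambda$, it persists when the wire is close to a broken line on a large enough interval.

\begin{proposition}\label{prop.corner}
Theorem~\ref{thm.strong} holds for every wire with at least one corner.
\end{proposition}

\begin{proof}
For a real function $g$, the number $\langle g,K^\tau g\rangle$ only involves $r$ and $\cos S$. These do not change if we add a constant to $\theta$ or reverse its sign. We may thus assume that $\theta(0^-)=0$ and $\theta(0^+)=\delta\in(0,\pi)$, and also that $c_0\leq\cos(\delta/2)$. We mark the objects attached to $\gamma_\delta$ with an index $\delta$.

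Fix $L>0$. The number $\eta=\sup_{|s|\leq L}|\theta(B^{-1/2}s)-\theta_\delta(s)|$ tends to $0$ as $B\to+\infty$. After the dilation, for $s,s'\in[-L,L]$ and $u=|s-s'|$, we have $|r-r_\delta|\leq\eta u$ and $|S-S_\delta|\leq2\eta L^2$. Since $r$ and $r_\delta$ lie in $[c_0u,u]$,
\[|p_\tau(r)\cos S-p_\tau(r_\delta)\cos S_\delta|\leq\eta\Big(\frac{u^2}{2\tau}+2L^2\Big)p_\tau(c_0u)\,.\]
For the other pairs $(s,s')$ we use the bound $2p_\tau(c_0u)$ and $\|\mathbf 1_{\{|s|>L\}}g_k\|=e^{-kL}\|g_k\|$. The Schur test gives, for all $\tau\in(0,1)$ and $k\geq k_\delta$,
\[|\langle g_k,(K^\tau-K^\tau_\delta)g_k\rangle|\leq\big(\eta c_0^{-3}+2\eta L^2c_0^{-1}+4c_0^{-1}e^{-k_\delta L}\big)\|g_k\|^2\,.\]
We choose $L$, and then $B_0$, such that the bracket is less than $c_*\sin^4\delta$ for $B\geq B_0$. By \eqref{eq.gain}, we then have $\|K_\lambda\|>1$ for every $\lambda$, and Lemma~\ref{lem.BS} applies for every $\alpha$.
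\end{proof}

\section{Curved wires}\label{sec.4}

\subsection{The test function}
We use the function
\[h_k=e^{i\theta/2}g_k\,.\]
The factor $e^{i\theta/2}$ is the square root of the tangent vector, familiar from the half-form correction in the quantization of curves.

For $s'<s$, we write $s=m+\frac u2$, $s'=m-\frac u2$ and $\gamma(s)-\gamma(s')=re^{i\chi}$. We introduce the angles between the chord and the two tangents,
\[\beta=\theta(s)-\chi\,,\qquad\beta'=\chi-\theta(s')\,,\]
as well as
\[\omega=\frac{\beta+\beta'}2=\frac{\theta(s)-\theta(s')}2\,,\qquad\varphi=\frac{\beta-\beta'}2=\frac{\theta(s)+\theta(s')}2-\chi\,,\qquad\sigma=\cos\varphi\,.\]
The number $\sigma$ does not depend on the determination of $\chi$. Away from the corners, \eqref{eq.rS} gives
\begin{equation}\label{eq.der}
\partial_sr=\cos\beta\,,\quad\partial_{s'}r=-\cos\beta'\,,\quad\partial_sS=\frac r2\sin\beta\,,\quad\partial_{s'}S=-\frac r2\sin\beta'\,,
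\end{equation}
and therefore, at fixed $m$,
\begin{equation}\label{eq.deru}
\partial_ur=\sigma\cos\omega\,,\qquad\partial_uS=\frac r2\,\sigma\sin\omega\,.
\end{equation}
In particular, $2\int_0^{+\infty}p_\tau(r)\sigma\cos\omega\dd u=1$. We define the effective potential
\begin{equation}\label{eq.V}
\begin{split}
V_\tau(m)&=2\int_0^{+\infty}p_\tau(r)\cos(S-\omega)\dd u-1\\
&=2\int_0^{+\infty}p_\tau(r)\big(\cos(S-\omega)-\sigma\cos\omega\big)\dd u\,.
\end{split}
\end{equation}

\begin{lemma}\label{lem.criterion}
We have $\|K_\lambda\|>1$ as soon as
\begin{equation}\label{eq.criterion}
\liminf_{k\to0}\int\!\!\int_\R V_\tau(m)g_k(m)^2\dd m\dd\nu_\lambda(\tau)>0\,.
\end{equation}
\end{lemma}

\begin{proof}
We have
\[\langle h_k,K^\tau h_k\rangle=2\int_\R\int_0^{+\infty}p_\tau(r)\cos(S-\omega)g_k(s)g_k(s')\dd u\dd m\,.\]
Since $g_k(s)g_k(s')=e^{-k\max(2|m|,u)}$, we have $0\leq g_k(m)^2-g_k(s)g_k(s')\leq ku\mathbf 1_{\{|m|\leq u/2\}}$. It follows that
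\[\langle h_k,K^\tau h_k\rangle-\|h_k\|^2\geq\int_\R V_\tau g_k^2\dd m-2k\tau c_0^{-3}\,.\]
We average in $\tau$ and take $k$ small.
\end{proof}

\subsection{Convex wires}
In case (i), we integrate by parts along families of parallel chords.

\begin{proposition}\label{prop.convex}
Under assumption {\rm(i)} of Theorem~\ref{thm.curved}, $V_\tau$ is bounded in $L^1(\R)$ uniformly in $\tau\in(0,1)$, and
\[\int_\R V_\tau\dd m\geq2(\sqrt2-1)\iint_{s'<s}p_\tau(r)(1-\sigma)\dd s\dd s'>0\,.\]
\end{proposition}

\begin{proof}
Reversing the sign of $\theta$ does not change $V_\tau$, so we assume that $\theta$ is non-decreasing. We take $\chi\in[\theta(s'),\theta(s)]$. Then $\beta,\beta'\geq0$ and $|\varphi|\leq\omega\leq\frac\pi4$. Moreover, $0\leq S\leq\frac12u^2\omega$ and $\int_\R\omega\dd m\leq\frac\pi4u$. The last integrand in \eqref{eq.V} is thus bounded by $C(1+u^2)p_\tau(c_0u)\omega$, which proves the first assertion.

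Let $U$ be the set of pairs $s'<s$ whose arc is not a segment. On $U$ we have $\beta,\beta'>0$. Almost everywhere outside $U$ we have $S=\omega=0$ and $\sigma=1$. For $\chi\in(\theta(-\infty),\theta(+\infty))$, the function $a\mapsto e^{i\chi}\wedge\gamma(a)$ has derivative $\sin(\theta(a)-\chi)$. It is convex and tends to $+\infty$ at both ends. It therefore takes each value $t$ above its minimum $t_0(\chi)$ at exactly two points $s'<s$. In this way, $(s,s')\mapsto(\chi,t)$ is a locally Lipschitz bijection from $U$ onto $\{t>t_0(\chi)\}$. Since $\partial_s\chi=r^{-1}\sin\beta$ and $\partial_{s'}\chi=r^{-1}\sin\beta'$, we get the classical formula for the density of lines,
\begin{equation}\label{eq.Crofton}
r\dd\chi\dd t=\sin\beta\sin\beta'\dd s\dd s'\,.
\end{equation}

Fix $\chi$. We have $\partial_ts=1/\sin\beta$ and $\partial_ts'=-1/\sin\beta'$, so that, by \eqref{eq.der},
\[\partial_tS=r\,,\qquad\partial_tr=\cot\beta+\cot\beta'\,.\]
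Moreover, $S\to0$ as $t\to t_0$. Set
\[f_1=p_\tau(r)\,r\sin S\,,\qquad f_2=p_\tau(r)\frac r{2\tau}(\cot\beta+\cot\beta')(1-\cos S)\geq0\,.\]
Then $f_1-f_2=\partial_t[p_\tau(r)(1-\cos S)]$, and hence $\int_{t_0}^Tf_1\dd t\geq\int_{t_0}^Tf_2\dd t$ for all $T>t_0$. The angles $\beta,\beta'\in(0,\frac\pi2]$ are non-decreasing in $t$, so the weight
\[H=\frac12\Big(\frac1{\sin\beta}+\frac1{\sin\beta'}\Big)=\frac{\sigma\sin\omega}{\sin\beta\sin\beta'}\]
is positive and non-increasing. By \eqref{eq.Crofton}, $Hf_1$ is integrable in $(\chi,t)$. The layer cake formula gives $\int Hf_1\dd t\geq\int Hf_2\dd t$ for almost every $\chi$. We integrate in $\chi$ and use $\tau<1$ together with
\[\frac{\cot\beta+\cot\beta'}2=\frac{\sin\omega\cos\omega}{\sigma^2-\cos^2\omega}\geq\frac{\cos\omega}{\sigma^2\sin\omega}\,,\qquad\frac1\sigma\geq2-\sigma\,.\]
The result is
\begin{equation}\label{eq.parallel}
\iint_{s'<s}p_\tau(r)\,\sigma\sin\omega\sin S\dd s\dd s'\geq\iint_{s'<s}p_\tau(r)(2-\sigma)\cos\omega\,(1-\cos S)\dd s\dd s'\,.
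\end{equation}
On the other hand,
\begin{multline*}
\cos(S-\omega)-\sigma\cos\omega=\sigma\sin\omega\sin S-(2-\sigma)\cos\omega\,(1-\cos S)\\
+(1-\sigma)\big(2\cos\omega-\cos(S+\omega)\big)\,,
\end{multline*}
and $2\cos\omega\geq\sqrt2$. With \eqref{eq.V} and \eqref{eq.parallel}, this proves the lower bound. Finally, fix $s'$ with $\theta(s')<\theta(+\infty)$ and let $s\to+\infty$. Then $\beta\to0$ and $\beta'\to\theta(+\infty)-\theta(s')>0$. Hence $\sigma<1$ on a set of positive measure.
\end{proof}

\subsection{An identity for the effective potential}
Without convexity, we integrate by parts at fixed $m$.

\begin{lemma}\label{lem.identity}
For every wire, $V_\tau(m)=2\int_0^{+\infty}p_\tau(r)F_\tau\dd u$, where
\begin{equation}\label{eq.identity}
F_\tau=\Big(\frac2{r^2}+\frac1\tau-1\Big)(1-\cos S)\,\sigma\cos\omega+(1-\sigma)\cos(S-\omega)\,.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq.deru}, $\sigma\cos(S-\omega)=\cos S\,\partial_ur+\frac2r\sin S\,\partial_uS$. Since $p_\tau'(r)=-\frac r{2\tau}p_\tau(r)$, we deduce that
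\[p_\tau(r)\big(\cos(S-\omega)-\sigma\cos\omega\big)=p_\tau(r)F_\tau+\partial_u\Big[\frac{2p_\tau(r)}r(1-\cos S)\Big]\,.\]
The bracket vanishes at $u=0$ and at $u=+\infty$, because $|S|\leq u^2/4$ and $r\geq c_0u$.
\end{proof}

Both terms of \eqref{eq.identity} are non-negative on an almost straight arc. It remains to show that short arcs dominate the contribution of long ones.

\subsection{Slowly turning wires}
For $0<k\leq1$, we write $\|f\|_k=\|g_kf\|_{L^2(\R)}$. Note that
\begin{equation}\label{eq.shift}
\|f(\cdot+a)\|_k\leq e^{|a|}\|f\|_k\,.
\end{equation}
For $u\geq0$, we set
\[D(u)=\|\theta(\cdot+u)-\theta\|_k\,,\qquad\Lambda_k=\sup_{0\leq u\leq1}D(u)\,.\]
For a bent wire, $0<\Lambda_1\leq\Lambda_k<+\infty$. Cutting $[0,u]$ into $\lceil u\rceil$ equal pieces, we find
\begin{equation}\label{eq.Du}
D(u)\leq(1+u)e^u\Lambda_k\leq e^{2u}\Lambda_k\,.
\end{equation}

\begin{proposition}\label{prop.slow}
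There exist $\varepsilon_0,c>0$, depending only on $c_0$, such that, under assumption {\rm(ii)} of Theorem~\ref{thm.curved}, for all $\tau\in(0,1)$ and $k\in(0,1]$,
\[\int_\R V_\tau g_k^2\dd m\geq c\,e^{-4/\tau}\Lambda_k^2\,.\]
\end{proposition}

\begin{proof}
Let $R\geq4$ be an integer, to be chosen at the end, and let $\varepsilon_0=R^{-3}$. The constants $c,C>0$ below depend only on $c_0$. We regard $r,S,\chi,\varphi$ as functions of $(m,u)$.

\smallskip\noindent\emph{Short arcs.} If $u\leq R$, the oscillation of $\theta$ on $[s',s]$ is at most $R^{-2}\leq\frac1{16}$. We choose $\chi$ between the infimum and the supremum of $\theta$ on this interval. Then $r\geq u/2$, $|\omega|\leq\frac1{16}$, $|\varphi|\leq\frac1{16}$ and $|S|\leq\frac14$. Consequently,
\begin{equation}\label{eq.short}
F_\tau\geq0\quad\text{for }u\leq R\,,\qquad F_\tau\geq c(S^2+\varphi^2)\quad\text{for }u\leq4\,.
\end{equation}
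We claim that
\begin{equation}\label{eq.coercive}
\Lambda_k^2\leq C\int_1^4\big(\|S(\cdot,u)\|_k^2+\|\varphi(\cdot,u)\|_k^2\big)\dd u\,.
\end{equation}
Let $v\in[1,2]$, and let the index $\pm$ denote evaluation at $(m\pm\frac v2,v)$. The definitions of $\varphi$ and $S$ give
\begin{align*}
\theta(m+v)-\theta(m-v)&=2(\varphi_+-\varphi_-)+2(\chi_+-\chi_-)\,,\\
S(m,2v)-S_+-S_-&=\tfrac12r_+r_-\sin(\chi_+-\chi_-)\,.
\end{align*}
Since $r_\pm\geq\frac12$ and $|\chi_+-\chi_-|\leq\frac1{16}$, we infer that
\[|\theta(m+v)-\theta(m-v)|\leq C\big(|\varphi_+|+|\varphi_-|+|S_+|+|S_-|+|S(m,2v)|\big)\,.\]
By \eqref{eq.shift}, $\int_2^4D(u)^2\dd u$ is then bounded by the right-hand side of \eqref{eq.coercive}. For $u\in[0,1]$ and $v\in[2,3]$, we have $D(u)\leq D(u+v)+e^uD(v)$. Squaring and integrating in $v$, we get \eqref{eq.coercive}.

From \eqref{eq.short}, \eqref{eq.coercive} and $r\leq u$, we conclude that
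\begin{equation}\label{eq.near}
\int_0^R\!\int_\R p_\tau(r)F_\tau g_k^2\dd m\dd u\geq c\,\tau^{-1/2}e^{-4/\tau}\Lambda_k^2\,.
\end{equation}

\smallskip\noindent\emph{Long arcs.} Let $u\geq R$ and $Z=(1-\sigma)+(1-\cos\omega)$. We have $r\geq c_0$ and
\[(1-\cos S)\,\sigma\cos\omega\geq-2(1-\sigma\cos\omega)\geq-2Z\,,\]
so that $F_\tau\geq-C\tau^{-1}Z$. Let $\bar\theta=\frac12(\theta(s)+\theta(s'))$. Since $\frac rue^{i\chi}$ is the mean of $e^{i\theta}$ on $[s',s]$, and $e^{i\chi}$ is its nearest point on the unit circle,
\[\sqrt{2(1-\sigma)}=|e^{i\bar\theta}-e^{i\chi}|\leq2\Big|e^{i\bar\theta}-\frac rue^{i\chi}\Big|\leq\frac2u\int_{-u/2}^{u/2}|\bar\theta-\theta(m+a)|\dd a\,.\]
Also, $1-\cos\omega\leq\omega^2/2$. By \eqref{eq.shift} and \eqref{eq.Du}, we have $\|\theta(\cdot+a)-\theta(\cdot+b)\|_k\leq e^{3u}\Lambda_k$ for $|a|,|b|\leq u/2$. Minkowski's inequality thus yields $\int_\R Zg_k^2\dd m\leq Ce^{6u}\Lambda_k^2$. Assume that $c_0^2R^2\geq20$. Then, since $\tau<1$,
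\[\tau^{-1}e^{4/\tau}e^{-c_0^2u^2/(4\tau)}\leq e^{(5-c_0^2u^2/4)/\tau}\leq e^{5-c_0^2u^2/4}\,.\]
Therefore,
\[\int_R^{+\infty}\!\!\int_\R p_\tau(r)F_\tau g_k^2\dd m\dd u\geq-C\tau^{-1/2}e^{-4/\tau}\Lambda_k^2\int_R^{+\infty}e^{6u-c_0^2u^2/4}\dd u\,.\]
For $R$ large, depending only on $c_0$, this loss is at most half of the gain \eqref{eq.near}. Lemma~\ref{lem.identity} concludes the proof.
\end{proof}

\subsection{Proof of Theorems~\ref{thm.curved} and~\ref{thm.strong}}
In case (i), condition \eqref{eq.criterion} follows from Proposition~\ref{prop.convex} by dominated convergence. In case (ii), it follows from Proposition~\ref{prop.slow}, since $\Lambda_k\geq\Lambda_1>0$. Lemmas~\ref{lem.criterion} and~\ref{lem.BS}, with $\lambda=\mu$, give Theorem~\ref{thm.curved}.

Let now $\gamma$ be any bent wire. If it has a corner, we apply Proposition~\ref{prop.corner}. Otherwise $\theta$ is continuous, hence uniformly continuous by \eqref{eq.straight}, and assumption (ii) holds for all large $B$. This proves Theorem~\ref{thm.strong}.\qed

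\appendix
\section{Strong field limit}\label{sec.app}

We prove Theorem~\ref{thm.eff}. Let $\varepsilon=B^{-1/2}\leq1$. After the dilation, the coupling constant is $\alpha\varepsilon$ and the curvature is $\kappa_\varepsilon(s)=\varepsilon\kappa(\varepsilon s)$. The constants in the next two steps depend only on the wire.

\subsection*{Expansion of the kernel}
The operator $\tilde K^\tau=e^{-i\theta/2}K^\tau e^{i\theta/2}$ has kernel $p_\tau(r)e^{i(S-\omega)}$, where now $u=s-s'\in\R$. For $a,b$ between $s'$ and $s$, the difference $\theta(b)-\theta(a)$ is $\mathcal O(\varepsilon|u|)$ and equals $\kappa_\varepsilon(s)(b-a)+\mathcal O(\varepsilon^2u^2)$. Using \eqref{eq.rS} and $u^2-r^2=\int_{s'}^s\int_{s'}^s(1-\cos(\theta(b)-\theta(a)))\dd a\dd b$, we get
\[u^2-r^2=\frac{\kappa_\varepsilon(s)^2u^4}{12}+\mathcal O(\varepsilon^3|u|^5)\,,\qquad S-\omega=\kappa_\varepsilon(s)q(u)+\mathcal O\big(\varepsilon^2(u^2+u^4)\big)\,,\]
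where $q(u)=\frac{u^3}{12}-\frac u2$. With $y=(u^2-r^2)/(4\tau)\geq0$, we also have
\[|p_\tau(r)-(1+y)p_\tau(u)|\leq y^2p_\tau(c_0u)\,.\]
Hence
\begin{equation}\label{eq.expansion}
\begin{split}
\Re\tilde K^\tau(s,s')&=p_\tau(u)+\kappa_\varepsilon(s)^2b_\tau(u)+\mathcal O(\varepsilon^3\rho_\tau(u))\,,\\
\Im\tilde K^\tau(s,s')&=\kappa_\varepsilon(s)p_\tau(u)q(u)+\mathcal O(\varepsilon^2\rho_\tau(u))\,.
\end{split}
\end{equation}
Here $b_\tau(u)=p_\tau(u)\big(\frac{u^4}{48\tau}-\frac{q(u)^2}2\big)$, and $\rho_\tau(u)=(1+u^2/\tau)^Np_\tau(c_0u)$ for a fixed integer $N$. The moments of $|b_\tau|$ and $\rho_\tau$ are bounded uniformly in $\tau\in(0,1)$. We compute
\begin{equation}\label{eq.twelfth}
\int_\R b_\tau\dd u=\frac\tau4-\frac12\Big(\frac{5\tau^3}6-\tau^2+\frac\tau2\Big)=\frac1{12}+\mathcal O(1-\tau)
\end{equation}
and, with $d(\xi)=1-e^{-\xi^2}$,
\begin{equation}\label{eq.symbol}
\Big|\int_\R e^{-i\xi u}p_\tau q\dd u\Big|=\Big|\tau(1-\tau)\xi+\frac23\tau^3\xi^3\Big|e^{-\tau\xi^2}\leq C(1-\tau)\sqrt{d(\xi)}+Cd(\xi)\,.
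\end{equation}

\subsection*{Comparison of the quadratic forms}
For a complex function $g\in L^2(\R)$, let
\[\mathcal D(g)=\int_\R d(\xi)|\hat g(\xi)|^2\dd\xi=\frac12\int_\R p_1(u)\|g(\cdot-u)-g\|^2\dd u\]
and $\mathcal N(g)=\mathcal D(g)+\varepsilon^2\|g\|^2$. The two expressions of $\mathcal D$ give, respectively,
\begin{equation}\label{eq.Dbounds}
\|g(\cdot-u)-g\|^2\leq C(1+u^2)\mathcal D(g)\,,\qquad\mathcal D(\kappa_\varepsilon g)\leq C\varepsilon^2\mathcal N(g)\,.
\end{equation}
We insert \eqref{eq.expansion} in
\[\langle g,\tilde K^\tau g\rangle=\iint\Big(\Re\tilde K^\tau\,\Re\big(\overline{g(s)}g(s')\big)-\Im\tilde K^\tau\,\Im\big(\overline{g(s)}g(s')\big)\Big)\dd s\dd s'\]
and estimate the five terms.
\begin{enumerate}[---]
\item The term $p_\tau$ gives $\|g\|^2-\mathcal D(g)+\mathcal O((1-\tau)\mathcal D(g))$, because $\tau d(\xi)\leq1-e^{-\tau\xi^2}\leq d(\xi)$.
\item By \eqref{eq.Dbounds}, the term $b_\tau$ gives $\|\kappa_\varepsilon g\|^2\int b_\tau+\mathcal O(\varepsilon^2\|g\|\mathcal D(g)^{1/2})$.
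\item The real remainder gives $\mathcal O(\varepsilon^3\|g\|^2)$.
\item By \eqref{eq.symbol}, the main imaginary term is bounded by
\[|\langle\kappa_\varepsilon g,(p_\tau q)*g\rangle|\leq C\big((1-\tau)\varepsilon\|g\|+\mathcal D(\kappa_\varepsilon g)^{1/2}\big)\mathcal D(g)^{1/2}\,.\]
\item The imaginary remainder gives $\mathcal O(\varepsilon^2\|g\|\mathcal D(g)^{1/2})$, since $g(s')$ can be replaced by $g(s')-g(s)$ in $\Im(\overline{g(s)}g(s'))$.
\end{enumerate}
We use \eqref{eq.twelfth} and \eqref{eq.Dbounds}, and we average in $\tau$ with the help of \eqref{eq.moments}. With $\tilde K_\lambda=e^{-i\theta/2}K_\lambda e^{i\theta/2}$, this gives
\[\Big|\langle g,(1-\tilde K_\lambda)g\rangle-\mathcal D(g)+\frac1{12}\|\kappa_\varepsilon g\|^2\Big|\leq C(\varepsilon+w)\,\mathcal N(g)\,.\]
Assume that $w=\mathcal O(\varepsilon)$. In the original variable, $\varepsilon^{-2}(1-\tilde K_\lambda)$ lies between the operators
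\[t^\pm_\varepsilon(-i\partial_s)-\frac{\kappa^2}{12}\pm C\varepsilon\,,\qquad t^\pm_\varepsilon(\xi)=(1\pm C\varepsilon)\varepsilon^{-2}d(\varepsilon\xi)\,.\]
These are bounded below uniformly for small $\varepsilon$. Since $(1+t_\varepsilon^\pm)^{-1}\to(1+\xi^2)^{-1}$ uniformly and $\kappa$ is bounded, they converge to $-\partial_s^2-\kappa^2/12$ in the norm resolvent sense. Therefore, the $j$-th min-max value of $1-K_\lambda$ is $\varepsilon^2(E_j+o(1))$.

\subsection*{Conclusion}
By \eqref{eq.mu} and \eqref{eq.M}, the threshold corresponds to $w=w_0\sim\alpha\varepsilon/\sqrt\pi$. Fix $E<0$. The energy $\mu(B,\alpha)+E\alpha/\sqrt{\pi B}$ corresponds to $w=w_0\big(1-\varepsilon^2(E+o(1))\big)$. By \eqref{eq.M}, the derivative of $\log M$ with respect to $\log w$ is $-1+\mathcal O(w)$. At this energy we thus have
\[1-\frac1{\alpha\varepsilon M(1-w)}=1-\frac{M(1-w_0)}{M(1-w)}=\varepsilon^2(E+o(1))\,.\]
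By Lemma~\ref{lem.BS}, for large $B$, the inequality $\lambda_j(B,\alpha)<\mu(B,\alpha)+E\alpha/\sqrt{\pi B}$ is true if $E_j<E$ and false if $E_j>E$. Since $E_j\leq0$ and $\lambda_j(B,\alpha)\leq\mu(B,\alpha)$, Theorem~\ref{thm.eff} follows.\qed

\begin{thebibliography}{99}

\bibitem{AHS}
J.~Avron, I.~Herbst, and B.~Simon.
\newblock Schr\"odinger operators with magnetic fields. I. General interactions.
\newblock {\em Duke Math. J.}, 45:847--883, 1978.

\bibitem{BE}
D.~Barseghyan and P.~Exner.
\newblock Magnetic field influence on the discrete spectrum of locally deformed leaky wires.
\newblock {\em Rep. Math. Phys.}, 88:47--57, 2021.

\bibitem{BEHL}
J.~Behrndt, P.~Exner, M.~Holzmann, and V.~Lotoreichik.
\newblock The Landau Hamiltonian with $\delta$-potentials supported on curves.
\newblock {\em Rev. Math. Phys.}, 32:2050010, 2020.

\bibitem{BLRR}
E.~Bon-Lavigne, L.~Le~Treust, N.~Raymond, and J.~Royer.
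\newblock On Duclos--Exner's conjecture about waveguides in strong uniform magnetic fields.
\newblock {\em Forum Math. Sigma}, 11, 2023. arXiv:2205.12733.

\bibitem{BFKR}
V.~Bonnaillie-No\"el, S.~Fournais, A.~Kachmar, and N.~Raymond.
\newblock Discrete spectrum of the magnetic Laplacian on perturbed half-planes.
\newblock arXiv preprint, August 2022.

\bibitem{BEKS}
J.~F. Brasche, P.~Exner, Yu.~A. Kuperin, and P.~\v{S}eba.
\newblock Schr\"odinger operators with singular interactions.
\newblock {\em J. Math. Anal. Appl.}, 184:112--139, 1994.

\bibitem{Exner}
P.~Exner.
\newblock Leaky quantum graphs: a review.
\newblock In {\em Analysis on graphs and its applications}, volume~77 of {\em Proc. Sympos. Pure Math.}, pages 523--564. Amer. Math. Soc., 2008.

\bibitem{EI}
P.~Exner and T.~Ichinose.
\newblock Geometrically induced spectrum in curved leaky wires.
\newblock {\em J. Phys. A}, 34:1439--1450, 2001.

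\bibitem{EKo}
P.~Exner and S.~Kondej.
\newblock Gap asymptotics in a weakly bent leaky quantum wire.
\newblock {\em J. Phys. A}, 48:495301, 2015.

\bibitem{EK}
P.~Exner and H.~Kova\v{r}\'{\i}k.
\newblock {\em Quantum waveguides}.
\newblock Springer, Cham, 2015.

\bibitem{EY}
P.~Exner and K.~Yoshitomi.
\newblock Persistent currents for the 2D Schr\"odinger operator with a strong $\delta$-interaction on a loop.
\newblock {\em J. Phys. A}, 35:3479--3487, 2002.

\bibitem{KS}
A.~Kachmar and M.~Sundqvist.
\newblock Bound states for the magnetic Neumann Laplacian in planar sectors.
\newblock arXiv:2607.12600, 2026.

\bibitem{KK}
D.~Krej\v{c}i\v{r}\'{\i}k and J.~K\v{r}\'{\i}\v{z}.
\newblock On the spectrum of curved planar waveguides.
\newblock {\em Publ. Res. Inst. Math. Sci.}, 41(3):757--791, 2005.

\bibitem{Simon}
B.~Simon.
\newblock The bound state of weakly coupled Schr\"odinger operators in one and two dimensions.
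\newblock {\em Ann. Physics}, 97(2):279--288, 1976.

\end{thebibliography}

\end{document}
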